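\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp upper bounds on the dissipation rate correlation exponent $\mu$ in fully-developed turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove for the Navier-Stokes equation, uniformly in the viscosity, that the velocity structure functions bound the moments of the dissipation rate averaged over a window of radius $r$ and duration $\tau$. For a fixed window with $\tau\sim r$ and a velocity with finite moments, the intermittency exponent obeys $\mu\le\mu_*$, where $\mu_*=2-\zeta_{6-\mu_*}$. This lowers the previous rigorous bound $6(2-\zeta_6)/(6-\zeta_6)$. For a window moving with the flow, the second moment is at most a constant times $r^{\zeta_6-2}+r^{\zeta_4}\tau^{-2}$, so Kolmogorov's value $2-\zeta_6$ is an upper bound after one turnover time. Both results extend to moments of all orders, and their exponents are attained by weak solutions of the Euler equation. A stronger relation between the $\zeta$'s and the dimension of the dissipative set follows.
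\end{abstract}

\noindent{PACS numbers: 47.27.Gs, 47.27.Jv, 47.10.ad}

\vspace{0.5cm}

Intermittency in an incompressible fluid is usually quantified through the energy dissipation rate
\begin{equation}\label{eps}
\epsilon=\frac{\nu}{2}\sum_{i,j}(\partial_iu_j+\partial_ju_i)^2
\end{equation}
and its correlation function $C(\rho,t')=\langle\epsilon(x+\rho,t+t')\,\epsilon(x,t)\rangle$. At equal times $C$ decays roughly as $|\rho|^{-\mu}$ in the inertial range, with $\mu\approx0.25$.\cite{sk} The refined similarity hypothesis\cite{k62} predicts $\mu=2-\zeta_6$, where $\zeta_n$ is the exponent of the structure function
\begin{equation}
S_n(r)=\sup_{|y|\le r}\langle\,|u(x+y,t)-u(x,t)|^n\,\rangle .
\end{equation}
Jayaprakash and Hayot\cite{jh} sought to obtain this prediction from the equation of motion. From an exact equation for $C$ they read off two exponents, $2-\zeta_6$ and $z_4''-\zeta_4$, where $z_4''$ is an unknown dynamical exponent. They set the pressure terms aside by a plausibility argument and equated the two exponents by an ansatz. The strongest rigorous result known to us is that of De Rosa, Drivas, Inversi and Isett.\cite{ddii} For the dissipation of an inviscid flow averaged over space-time balls it gives
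\begin{equation}\label{old}
\mu\le\frac{6(2-\zeta_6)}{6-\zeta_6}.
\end{equation}

In this Letter we lower (\ref{old}), for a velocity with finite moments, to
\begin{equation}\label{new}
\mu\le\mu_*,\qquad \mu_*=2-\zeta_{6-\mu_*},
\end{equation}
and we construct weak solutions for which equality holds. We also prove that the smaller value $2-\zeta_6$ is an upper bound when the averaging follows the flow. No closure or dynamical exponent enters, and the pressure is controlled by an exact local formula. The key step is to split the velocity into large and small scales at a length chosen separately in each averaging window. We explain it first for the Burgers equation. We then treat the Navier-Stokes equation, show that the bounds are attained, and discuss their consequences.

We work in a periodic box, in units where the box size and the large-scale velocity are $1$. The ensemble of solutions is stationary but need not be isotropic. Brackets denote the average over the ensemble and the box, and $\|F\|_n=\langle|F|^n\rangle^{1/n}$. For $\nu>0$ the solutions are smooth or suitable weak solutions; in the latter case the defect $D\ge0$ in the local energy balance is added to (\ref{eps}). For $\nu=0$ we admit any weak solution with $\|u\|_3<\infty$, and $\epsilon$ is the Duchon-Robert defect $D$,\cite{dr} of either sign. With $f$ the driving force, the hypotheses are
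\begin{align*}
(\mathrm H_n)\qquad & S_n(r)\le Kr^{\zeta_n}\ \ \mbox{for } r\le1,\qquad \langle|f|^{n/2}\rangle\le K,\\
(\mathrm B_m)\qquad & \langle|u|^m\rangle+\langle|f|^{m/2}\rangle\le K,
\end{align*}
where $m,n\ge3$ and $0<\zeta_n\le n/3$. The sign $\lesssim$ hides constants that depend only on $K$, the exponents and the kernels below. In particular they do not depend on $\nu$.

Let $G$ be a smooth radial probability density, positive inside the unit ball and zero outside. Let $g$ be a smooth probability density, positive on $(0,1)$ and zero outside. Write $G_r$ and $g_\tau$ for their rescalings to widths $r\le1/2$ and $\tau>0$, and define
\begin{equation}
\epsilon_{r,\tau}(x,t)=\iint\epsilon\,\varphi\;dy\,dt',\qquad
\varphi(y,t')=G_r(y-X(t'))\,g_\tau(t'-t),
\end{equation}
where $X(t)=x$. The window is {\em fixed} if $X\equiv x$, and {\em moving} if $\dot X=(G_r*u)(X,t')$. For a fixed window, $\langle\epsilon_{r,\tau}^2\rangle$ is a weighted mean of $C$ over $|\rho|\le2r$, $|t'|\le\tau$. In (\ref{old}) and (\ref{new}), $\mu$ is the infimum of the exponents for which $\langle\epsilon_{r,r}^2\rangle\lesssim r^{-\mu}$ in fixed windows, for $r^2\ge\nu$. We return to strictly equal times at the end.

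Denote by $[F]$ the mean of $F$ over the support of $\varphi$. The map $x\mapsto X(t')$ preserves volume, trivially for fixed windows and by incompressibility for moving ones. Hence $\langle[F]\rangle=\langle F\rangle$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\big\|\,[\,|F|^k\,]^{1/k}\big\|_n\le\|F\|_n\qquad(1\le k\le n).
\end{equation}

{\em Derivation for the Burgers equation: } Let $\partial_tu+u\,\partial_xu=\nu\partial_x^2u+f$ and $\epsilon=\nu(\partial_xu)^2$, and take a fixed window. For $\ell\le r$ let a bar denote convolution with $G_\ell$, and put $w=u-\bar u$ and $T=\overline{u^2}-\bar u^2$. Subtracting the filtered equation and multiplying by $w$, we find
\begin{equation}\label{burg}
\nu(\partial_xw)^2=(\nu\partial_x^2-\partial_t)\frac{w^2}{2}
-\partial_x\Big(\frac{uw^2}{2}-\frac{w^3}{6}\Big)
+w\Big(\frac{\partial_xT}{2}+f-\bar f\Big)-\frac{w^2}{2}\,\partial_x\bar u .
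\end{equation}
For weak solutions $D$ is added on the left. We write the following steps in a form valid in any dimension.

Let $d_\ell(x,t)^3$ be the mean of $|u(x+y,t)-u(x,t)|^3$ over $|y|\le\ell$. The fields $w$, $\nabla\bar u$ and $T$ do not change when a constant is subtracted from $u$. Placing the derivatives on the kernel, and then taking that constant to be $u(x,t)$, gives the usual commutator bounds\cite{cet}
\begin{equation}\label{comm}
|w|+\ell|\nabla\bar u|\lesssim d_\ell,\qquad \ell|\nabla T|\lesssim d_\ell^2 .
\end{equation}
Define
\begin{equation}\label{amp}
A_\ell=d_\ell+(\ell|f-\bar f|)^{1/2},\qquad a_\ell=[A_\ell^3]^{1/3},\qquad v=[\,|u-\dot X|^3]^{1/3}.
\end{equation}
We integrate (\ref{burg}) against $\varphi$ and move the outer derivatives onto $\varphi$. The operator $\partial_{t'}+u\cdot\nabla$ costs a factor $1/\tau+|u-\dot X|/r$, and each other derivative costs $1/r\le1/\ell$. Using $\nu|\nabla u|^2\le2\nu|\nabla w|^2+2\nu|\nabla\bar u|^2$, Eq.~(\ref{comm}) and H\"older's inequality, we obtain
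\begin{equation}\label{window}
|\epsilon_{r,\tau}|\lesssim\frac{[\,|w|^2]}{\tau}+a_\ell^2\Big(\frac vr+\frac{\nu}{\ell^2}\Big)+\frac{a_\ell^3}{\ell}.
\end{equation}
Moreover $\|d_\ell\|_n^n\le S_n(\ell)$ and $\ell^{1/2}\le\ell^{\zeta_n/n}$, so $(\mathrm H_n)$ and (\ref{jensen}) imply
\begin{equation}\label{moment}
\|a_\ell\|_n\le\|A_\ell\|_n\lesssim\ell^{\zeta_n/n}.
\end{equation}

The left side of (\ref{window}) does not depend on $\ell$. We may therefore choose $\ell$ differently in each window and each realization, before any average is taken. Assume $(\mathrm H_n)$ and $(\mathrm B_m)$ with $m\ge n$, fix $0<\sigma<\zeta_n/n$, and put
\begin{equation}
s=\frac{1-3\sigma}{1-\sigma},\qquad\theta=\min(r,\tau).
\end{equation}
Let $\ell$ run over the scales $2^{-k}r$, $k\ge0$, and define the random variables
$$M=1+\sup_\ell\,\ell^{-\sigma}a_\ell,\qquad W=1+v+a_r,\qquad\Omega=W/\theta .$$
Bounding the supremum by the sum and using (\ref{moment}) gives $\|M\|_n\lesssim1$. From $(\mathrm B_m)$ and (\ref{jensen}) we have $\|W\|_m\lesssim1$.

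Set $\lambda=(M/\Omega)^{1/(1-\sigma)}$. If $\lambda\le r$, let $\ell$ be the smallest of our scales with $\ell\ge\lambda$; then $a_\ell\le M\ell^\sigma\le\ell\Omega$. If $\lambda>r$, let $\ell=r$; then $a_r\le W\le r\Omega$. In both cases
$$a_\ell\le\ell\,\Omega,\qquad\ell\le2\lambda .$$
Since $[\,|w|^2]\lesssim a_\ell^2$ and $1/\tau+v/r\le\Omega$, Eq.~(\ref{window}) becomes
\begin{equation}\label{point}
|\epsilon_{r,\tau}|\lesssim\ell^2\Omega^3+\nu\Omega^2\lesssim M^{2/(1-\sigma)}\,W^s\,\theta^{-s}+\nu W^2\theta^{-2}.
\end{equation}
H\"older's inequality now yields
\begin{equation}\label{holder}
\|\epsilon_{r,\tau}\|_q\lesssim\theta^{-s}+\nu\theta^{-2},\qquad
\frac1q=\frac{2}{n(1-\sigma)}+\frac sm .
\end{equation}
Here $n/3\le q\le m/2$, and the second of these inequalities controls $\|W^2\|_q$.

Suppose next that $(\mathrm B_m)$ holds for every $m$, with $K$ allowed to depend on $m$. Because $n(1-\sigma)>n-\zeta_n$, the order in (\ref{holder}) exceeds $(n-\zeta_n)/2$ for large $m$. Also $s\to(n-3\zeta_n)/(n-\zeta_n)$ as $\sigma\to\zeta_n/n$. Hence, for every $\eta>0$,
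\begin{equation}\label{fixed}
\langle|\epsilon_{r,\tau}|^q\rangle\lesssim\theta^{\,\zeta_n-q-\eta}+(\nu/\theta^2)^q,\qquad q=\frac{n-\zeta_n}{2}.
\end{equation}

A shock attains this exponent. The function $u=-\cos\pi x$ on $(0,1)$, continued periodically, is a steady entropy solution for $f=-(\pi/2)\sin2\pi x$. It has $\zeta_n=1$ and $\epsilon=\frac23\delta(x)$, so $\langle\epsilon_{r,r}^q\rangle$ is proportional to $r^{1-q}$, as in (\ref{fixed}). For $q=2$ our bound uses $n=5$ and gives the true value $\mu=1$. The right side of (\ref{old}) is $6/5$.

{\bf Derivation for the Navier-Stokes equation:} Let $\partial_tu+u\cdot\nabla u+\nabla P=\nu\nabla^2u+f$ in three dimensions, with $\nabla\cdot u=\nabla\cdot f=0$. With $T_{ij}=\overline{u_iu_j}-\bar u_i\bar u_j$, the small-scale velocity obeys
$$\partial_tw+u\cdot\nabla w+w\cdot\nabla\bar u+\nabla(P-\bar P)=\nu\nabla^2w+\nabla\cdot T+f-\bar f .$$
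Multiplication by $w$ gives
\begin{align}
\nu|\nabla w|^2+D={}&(\nu\nabla^2-\partial_t)\frac{|w|^2}{2}-\nabla\cdot\Big(\frac{|w|^2}{2}u+(P-\bar P)w\Big)\nonumber\\
&+w\cdot(\nabla\cdot T+f-\bar f)-w_iw_j\,\partial_j\bar u_i .\label{ns}
\end{align}
For smooth solutions $D=0$. For weak solutions in $L^3$, with $\nabla u\in L^2$ if $\nu>0$, this identity is proved in Sec.~3 of Ref.~\cite{ddii} for $f=0$; the force adds only the linear term shown. A moving window is then an admissible test function by approximation, since $\dot X$ is in $L^3$ in time.

The new term is the pressure, and it can be written locally. The function $G_{1/2}-G$ is radial, has zero integral and is supported in the unit ball. By Newton's theorem it equals $\nabla^2\Phi$ for a smooth $\Phi$ supported in the same ball. Put $\Phi_\ell(y)=\ell^{-1}\Phi(y/\ell)$. From $\nabla^2P=-\partial_i\partial_j(u_iu_j)$ we get
\begin{equation}\label{press}
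(G_{\ell/2}-G_\ell)*P(x)=-\int\partial_i\partial_j\Phi_\ell(y)\,\delta u_i\,\delta u_j\,dy,
\qquad\delta u=u(x-y)-u(x).
\end{equation}
The terms containing $u(x)$ integrate to zero by incompressibility. Formulae of this type are due to Constantin.\cite{const} The right side is $O(d_\ell^2)$, so summing over the scales $2^{-k}\ell$ gives, almost everywhere,
$$|P-\bar P|\lesssim\sum_{k\ge0}d_{2^{-k}\ell}^{\,2}.$$
Under $(\mathrm H_n)$ it follows that $\|P-\bar P\|_{n/2}\lesssim\ell^{2\zeta_n/n}$. No scale larger than $\ell$ contributes.

We now add $|P-\bar P|^{1/2}$ to the amplitude $A_\ell$ in (\ref{amp}). Then (\ref{moment}) still holds, and the pressure flux in (\ref{ns}) contributes $O(a_\ell^3/r)$. For $\nu>0$,
$$0\le\epsilon\le4(\nu|\nabla w|^2+D)+4\nu|\nabla\bar u|^2,$$
while for $\nu=0$ the left side of (\ref{ns}) is $\epsilon$ itself. Thus (\ref{window}) holds for both kinds of window. For a fixed window $\|W\|_m\lesssim1$ also persists, by the Calder\'on-Zygmund inequality $\|P\|_{m/2}\lesssim\|u\|_m^2$ for the pressure of zero mean. The passage from (\ref{window}) to (\ref{fixed}) used nothing else, and we have proved the following.

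\medskip\noindent{\bf Theorem 1 (fixed windows).} {\em Let $\nu\ge0$, and assume $(\mathrm H_n)$ and $(\mathrm B_m)$ with $m\ge n$. Then (\ref{holder}) holds for every $0<\sigma<\zeta_n/n$. If $(\mathrm B_m)$ holds for all $m$, then (\ref{fixed}) holds. If in addition $n-\zeta_n=4$, then $\mu\le2-\zeta_n=6-n$.}
\medskip

The last statement is (\ref{new}). The viscous term in (\ref{fixed}) is at most $1$ once $\theta$ exceeds $\nu^{1/2}$, the Kolmogorov time in our units.

In a moving window the sweeping velocity cancels. For $|y-X|\le r$,
$$|u(y)-\dot X|\le\int G_r(X-y')\,|u(y)-u(y')|\,dy'\lesssim d_{2r}(y).$$
Under $(\mathrm H_{3q})$, therefore, both $v$ and $a_r$ have $L^{3q}$ norm $O(r^{\zeta_{3q}/3q})$. Take $\ell=r$ in (\ref{window}). Young's inequality gives $\nu a_r^2/r^2\le a_r^3/r+\nu^3/r^4$, so that
$$|\epsilon_{r,\tau}|\lesssim\frac{a_r^3+v^3}{r}+\frac{[\,|w|^2]}{\tau}+\frac{\nu^3}{r^4}.$$
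By (\ref{jensen}), $\langle[\,|w|^2]^q\rangle\le\langle|w|^{2q}\rangle\le S_{2q}(r)$. Above the Kolmogorov length $\nu^{3/4}$ the last term is at most $1$, and $1\le r^{\zeta_{3q}-q}$. This proves our second result.

\medskip\noindent{\bf Theorem 2 (moving windows).} {\em Let $\nu\ge0$ and $q\ge1$, and assume $(\mathrm H_{3q})$. For $\nu^{3/4}\le r\le1/2$ and every $\tau>0$,}
\begin{equation}\label{moving}
\langle|\epsilon_{r,\tau}|^q\rangle\lesssim r^{\zeta_{3q}-q}+S_{2q}(r)\,\tau^{-q}.
\end{equation}

Since $S_{2q}\le S_{3q}^{2/3}$, the first term alone suffices when $\tau$ is at least the turnover time $r^{1-\zeta_{3q}/3q}$. This is the upper half of the refined similarity hypothesis, at every order $q\ge1$. It needs no bound on the large-scale velocity.

The theorems also cover smooth solutions driven by white noise $\sum_kf_k(x)\,dB_k$, with solenoidal $f_k$ and $\sum_k\|\nabla f_k\|_\infty^2\le K$. We drop $f$ from $A_\ell$ and from the hypotheses. It\^o's formula replaces the force term in (\ref{ns}) by $\frac12\sum_k|f_k-\bar f_k|^2\lesssim\ell^2$ and a martingale term. The window is adapted, because its path starts at time $t$. By the Burkholder-Davis-Gundy inequality, the martingale contributes to (\ref{window}) a term of $L^n$ norm $O(\ell\tau^{-1/2}\|w\|_n)$, where $n=3q$ in Theorem 2. Summing over the scales $2^{-k}r$ adds $O(r^2+r\tau^{-1/2})$ to $\|\epsilon_{r,\tau}\|_q$. This is harmless for $\tau\ge r^2$.

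{\bf Solutions which attain the bounds:} We use Isett's theorem\cite{isett} that for each $\alpha<1/3$ the unforced Euler equation in the periodic box has a nonzero weak solution $V$, of class $C^\alpha$ in space and time, which vanishes outside a finite time interval. By the symmetry $V\to bV(x,bt)$ and a shift of time, we may take that interval to be $[1/4,3/4]$.

Fix $0<h<1/3$ and $n_0>3$, and put
\begin{equation}\label{beta}
\zeta_n=1+h(n-3),\qquad c=\frac{1-3h}{1-h}.
\end{equation}
These $\zeta_n$ are the exponents of the $\beta$ model.\cite{fsn} The ratio $\zeta_n/n$ decreases and is below $1/3$ for $n>3$. We can therefore choose $\alpha$ so that $n\alpha>\zeta_n$ for all $n\ge n_0$.

Let $\ell_k=2^{-k}$ and $\tau_k=\ell_k^{1-h}$. A burst of level $k$ is the Euler solution
$$\ell_k^h\,V\big(x/\ell_k,\,(t-t_0)/\tau_k\big),\qquad t_0\le t\le t_0+\tau_k .$$
For $k=0,1,\dots$ in turn, we place $N_k=\lceil\ell_k^{-2h}\rceil$ bursts of level $k$ end to end. Level $k$ occupies a time $N_k\tau_k$ comparable to $\ell_k^{1-3h}$, so the total time is finite. We repeat the sequence periodically and choose the origin of time uniformly at random. The result is a stationary ensemble of bounded fields. Each is a weak solution, being a uniform limit of sums of solutions with disjoint supports in time.

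For $n\ge n_0$,
$$S_n(r)\lesssim\sum_k\ell_k^{1-3h+nh}\min\{1,(r/\ell_k)^{n\alpha}\}\lesssim r^{\zeta_n}.$$
The field $V$ has zero spatial mean and is not identically zero, so it is not constant in space. The level with $r/2<\ell_k\le r$ therefore gives $S_n(r)\gtrsim r^{\zeta_n}$. Thus (\ref{beta}) gives the exact exponents.

For either kind of window, the box average of $\varphi$ over its starting point $x$ is $g_\tau(t'-t)$. Hence the box average of $\epsilon_{r,\tau}$ is minus the derivative of the mean kinetic energy, smoothed with $g_\tau$. Let $E(t)$ be the mean kinetic energy of $V$, and $E_\rho(t)=\int E(t')g_\rho(t'-t)\,dt'$. Since $E$ is continuous, there is $\rho_0<1/4$ such that $\max E_\rho\ge\frac12\max E>0$ for all $\rho\le\rho_0$. As $E_\rho$ vanishes outside $[0,3/4]$,
$$\int_0^{3/4}|E_\rho'|\,dt\ge\max E .$$
Given a small $\tau$, choose $k$ with $\rho_0/2<\tau/\tau_k\le\rho_0$. A window that starts in the first three quarters of a burst of level $k$ stays inside that burst. Keeping only these windows and applying Jensen's inequality in $x$ and $t$, we find for every $r$ and every $q\ge1$
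\begin{equation}\label{lower}
\langle|\epsilon_{r,\tau}|^q\rangle\gtrsim N_k\tau_k\,(\ell_k^{2h}/\tau_k)^q\gtrsim\tau^{-c(q-1)}.
\end{equation}
If $q=(n-\zeta_n)/2$, then $c(q-1)=(n-3)(1-3h)/2=q-\zeta_n$. If instead $\tau=r^{1-h}$, then $\tau^{-c(q-1)}=r^{\zeta_{3q}-q}=r^{\zeta_{2q}}\tau^{-q}$. We conclude as follows.

\medskip\noindent{\bf Theorem 3 (optimality).} {\em For each $0<h<1/3$ and $n_0>3$ there is a stationary ensemble of bounded weak Euler solutions with the exponents (\ref{beta}) for all $n\ge n_0$. It attains the exponent $\zeta_n-q$ of (\ref{fixed}) for $n\ge n_0$ and $\tau\le r$. It attains both terms of (\ref{moving}) for $2q\ge n_0$ and $\tau=r^{1-h}$. For $n_0\le4$ it has}
$$\mu=\mu_*=\frac{1-3h}{1-h}>1-3h=2-\zeta_6 .$$

We turn to the consequences. Suppose that $(\mathrm H_3)$ holds with $\zeta_3=1$ and that $(\mathrm H_6)$ holds with $1\le\zeta_6\le2$. H\"older's inequality gives $(\mathrm H_n)$ for $3\le n\le6$, with the exponents (\ref{beta}) and $h=(\zeta_6-1)/3$. For a velocity with finite moments, Theorem 1 then gives the explicit bound
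\begin{equation}\label{explicit}
\mu\le\frac{3(2-\zeta_6)}{4-\zeta_6},
\end{equation}
which is strictly below (\ref{old}) whenever $\zeta_6<2$. For the She-Leveque exponents,\cite{sl} the bounds (\ref{old}), (\ref{explicit}) and (\ref{new}) are $0.316$, $0.300$ and $0.290$, while $2-\zeta_6=0.222$.

Theorem 1 also restricts the geometry of the dissipation.

\medskip\noindent{\bf Corollary.} {\em Let $\nu=0$ and $\epsilon\ge0$. Assume $(\mathrm H_n)$ with $n>3$, and $(\mathrm B_m)$ for all $m$. Suppose that, with positive probability, $\epsilon$ gives positive mass to a space-time set of Hausdorff dimension at most $4-\kappa$, where $\kappa<3$. Then}
\begin{equation}\label{dim}
\kappa\le\frac{n-3\zeta_n}{n-\zeta_n-2},\qquad\mbox{\em that is,}\qquad
\zeta_n\le1+(n-3)\,\frac{1-\kappa}{3-\kappa}.
\end{equation}

To prove this, put $q=(n-\zeta_n)/2>1$ and divide a unit time interval of the box into dyadic space-time cubes $Q$ of side $r$. By positivity, $\epsilon(Q)\lesssim r^4\epsilon_{4r,4r}(x,t)$ for every $(x,t)$ in the cube obtained by shifting $Q$ back in time by $2r$. By (\ref{fixed}), the expectation of $\sum_Q\epsilon(Q)^q$ is then $O(r^{4(q-1)+\zeta_n-q-\eta})$. Markov's inequality and the Borel-Cantelli lemma give the same bound almost surely for all small dyadic $r$, with $2\eta$ in place of $\eta$ and a random constant.

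Now let $\kappa'<\kappa$. A set of dimension at most $4-\kappa$ can be covered by arbitrarily small dyadic cubes, with at most $r^{\kappa'-4}$ cubes of each side $r$. By H\"older's inequality, those of side $r$ carry a mass
$$O\big(r^{(\kappa'(q-1)+\zeta_n-q-2\eta)/q}\big).$$
If $\kappa(q-1)>q-\zeta_n$, we can choose $\kappa'$ and $\eta$ so that this exponent is positive. Summing over $r$ and refining the cover shows that the set has zero mass. Hence $\kappa(q-1)\le q-\zeta_n$, which is (\ref{dim}).

The closest earlier work is Ref.~\cite{ddii}, reviewed in Ref.~\cite{drivas}. Its authors introduced the identity (\ref{ns}) and optimized over a single $\ell$ for the whole flow. They obtained the index $s$ of (\ref{holder}) in $L^{n/3}$, which is our case $m=n$, and they need no higher moments. We keep that index and raise the order $q$, strictly for any $m>n$. For unforced flows of bounded energy such an $m$ always exists, since the Gagliardo-Nirenberg inequality and $(\mathrm H_n)$ give $(\mathrm B_m)$ for all $m<n+2\zeta_n/3$. Their dimension bound, which also covers signed measures, is
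$$\kappa\le\frac{n(n-3\zeta_n)}{(n-3)(n-\zeta_n)} .$$
The bound (\ref{dim}) is strictly smaller whenever $\zeta_n<n/3$. For $\kappa=1$ it gives the shock value $\zeta_n\le1$ at every order $n>3$.

Several other ideas used here have antecedents. Choosing a splitting scale point by point is Hedberg's device in potential theory.\cite{hedberg} Cutoffs carried by the coarse-grained flow were used by De Rosa and Isett\cite{dri} to bound $\zeta_n$ under a geometric hypothesis on the support of $\epsilon$; Theorem 2 needs no such hypothesis. The combination $n-\zeta_n$ appears in Borgas's phenomenological relation between Eulerian and Lagrangian exponents.\cite{borgas} It arises here because a window of duration $\theta$ selects the eddies whose lifetime is comparable to $\theta$. Finally, for $q=2$ and $\tau=r^z$ the two terms of (\ref{moving}) have exponents $2-\zeta_6$ and $2z-\zeta_4$. They are rigorous counterparts of the two exponents of Ref.~\cite{jh}, and the ansatz made there corresponds to the duration at which the two terms cross.

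We close with the limits of these results. They are upper bounds, and they take the scaling of $S_n$ as given. No lower bound in terms of $S_n$ alone is possible, because a rough steady shear flow has $\epsilon=0$ at $\nu=0$. The solutions of Theorem 3 have a defect of both signs. Whether positivity of $\epsilon$ would restore $\mu\le2-\zeta_6$ in fixed windows remains open.

Some averaging in time is also unavoidable in this class of solutions, since (\ref{lower}) diverges as $\tau\to0$ at fixed $r$. A statement at strictly equal times thus needs a further assumption. One that suffices is that $\epsilon\ge0$ and that the correlation survives for a fraction of the sweeping time: $C(\rho,t')\ge c_0\,C(\rho,0)$ for $|t'|\le c_0|\rho|$, with some $c_0>0$. If $C(\rho,0)\gtrsim|\rho|^{-\mu_0}$, then integration over $r/2\le|\rho|\le r$ and $|t'|\le c_0r/2$ gives $\langle\epsilon_{r,r}^2\rangle\gtrsim r^{-\mu_0}$. The equal-time exponent then also obeys $\mu_0\le\mu_*$.

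\end{document}
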